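\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}

\title{Cacti and rainbow matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharoni, Briggs, Kim and Kim proved that for $n\ge 3$, every $3n-3$ matchings of size $n$ in a graph have a rainbow matching of size $n$. Their proof rests on a classification of the extremal families of augmenting paths. We give a short, self-contained proof that needs no classification: we grow a rainbow cactus of triangles, and then recolor one of its edges. The same argument yields the cooperative version of the theorem.
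\end{abstract}

\maketitle

\section{Introduction}

Let $\A=(A_1,\ldots,A_m)$ be a family of sets of edges, not necessarily distinct, which we call \emph{colors}. A set of edges is \emph{rainbow} if its edges can be assigned different colors, each edge belonging to the color it receives. The notation $(m,n)\to k$ means that, in every graph, any $m$ matchings of size $n$ have a rainbow matching of size $k$.

The starting point of the subject is a theorem of Drisko \cite{drisko}, in the form given to it by Aharoni and Berger \cite{ab}.

\begin{theorem}
In a bipartite graph, any $2n-1$ matchings of size $n$ have a rainbow matching of size $n$.
\end{theorem}

Following Bar\'at, Gy\'arf\'as and S\'ark\"ozy \cite{bgs}, it is expected that dropping bipartiteness costs at most one more matching.

\begin{conjecture}[\cite{abchs}]
$(2n,n)\to n$ for even $n$, and $(2n-1,n)\to n$ for odd $n$.
\end{conjecture}

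Aharoni, Berger, Chudnovsky, Howard and Seymour \cite{abchs} proved $(3n-2,n)\to n$ by means of the Gallai--Edmonds decomposition, and Holmsen and Lee \cite{hl} proved it topologically. The best bound we know of is due to Aharoni, Briggs, Kim and Kim.

\begin{theorem}[\cite{abkk}]\label{thm:main}
If $n\ge 3$, then $(3n-3,n)\to n$.
\end{theorem}

Their proof fixes one rainbow matching $F$ and determines all families of $2|F|$ augmenting paths that have no rainbow augmenting path. These families are called \emph{badges}. Identifying them takes a long case analysis, and a further case analysis deduces the theorem.

The purpose of this paper is to prove Theorem~\ref{thm:main} without determining these families. We use only two easy facts about them: they have a rainbow triangle, and they have no longer rainbow blossom (Lemma~\ref{lem:blossom}). The lemma is not new. Its first part is from \cite{abchs}, and its proof, which uses Edmonds' contraction of blossoms \cite{edmonds}, is the opening step of the argument in \cite{abkk}. We prove it in full. The new point is to apply it to many maximum rainbow matchings at once, all contained in a single rainbow graph. This graph is a cactus of triangles together with a matching. Such cacti are standard examples in matching theory \cite{lp}, and cacti also occur in the study of rainbow odd cycles \cite{abhj}.

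Sections~\ref{sec:cacti} and~\ref{sec:proof} contain the whole proof. In Section~\ref{sec:coop} we adapt it to the cooperative generalization proved in \cite{abkk}.

\subsection{Terminology for paths}
Graphs, paths and cycles are identified with their edge sets. Let $F$ be a matching. A vertex is \emph{exposed} if it is not in $\bigcup F$. An \emph{$F$-AAP} (augmenting alternating path) is a path between two distinct exposed vertices whose edges lie alternately outside and inside $F$. It may consist of a single edge. An \emph{$F$-blossom} is a cycle of length $2q+1\ge 3$ that contains $q$ edges of $F$ and an exposed vertex, its \emph{base}. An $F$-AAP or an $F$-blossom is called \emph{rainbow} if its edges outside $F$ form a rainbow set.

A set $A$ of edges is \emph{$F$-augmenting} if $A\cup F$ contains an $F$-AAP. Every matching $M$ larger than $F$ is $F$-augmenting, since some component of $M\triangle F$ has more edges in $M$ than in $F$.

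\section{Cacti}\label{sec:cacti}

\begin{definition}
A \emph{$j$-cactus} is a graph obtained from an edgeless graph by performing the following operation $j$ times: add a triangle $vab$, where $a$ and $b$ are currently isolated vertices.
\end{definition}

Thus each component of a cactus is an isolated vertex or consists of triangles glued at vertices in a tree-like manner. A matching uses at most one edge of each triangle, so a $j$-cactus has no matching larger than $j$.

\begin{observation}\label{obs:cactus}
Choose a root in each component of a $j$-cactus $H$. Then $H$ has a matching $N$ of size $j$ that misses all the roots and has the following property. If $y$ is at distance $d\ge1$ from a root $x$, then $H$ contains an $N$-alternating path of length $2d$ from $x$ to $y$.
\end{observation}

\begin{proof}
From each triangle take the edge opposite to the vertex nearest the root. These edges form a matching $N$, because a non-root vertex is covered only in the triangle through which it is reached from the root. The edges of the shortest path $x=x_0,x_1,\ldots,x_d=y$ lie in different triangles $x_{i-1}z_ix_i$, and $z_ix_i\in N$ for each $i$. The required path is $x_0z_1x_1\ldots z_dx_d$.
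\end{proof}

\section{Cacti and augmenting paths}\label{sec:proof}

\begin{lemma}\label{lem:blossom}
Let $F$ be a matching of size $k$, and let $\A$ be a family of $F$-augmenting sets with no rainbow $F$-AAP. Then
\begin{enumerate}
\item $|\A|\le 2k$, and
\item if $|\A|=2k>0$, then there is a rainbow $F$-blossom, and every rainbow $F$-blossom is a triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then every edge is an $F$-AAP, so $\A$ is empty. Suppose that $k>0$ and $|\A|\ge 2k$.

We first find a rainbow blossom. Take $A\in\A$, and let $va\in A$ be the first edge of an $F$-AAP, with $v$ exposed. This edge is not itself an $F$-AAP, so $ab\in F$ for some $b$. Delete the vertex $a$, and put $F'=F\setminus\{ab\}$. The members of $\A$ other than $A$ are now $F'$-augmenting, since an $F$-AAP through $ab$ leaves an $F'$-AAP starting at $b$. There are more than $2(k-1)$ of them, so by induction they have a rainbow $F'$-AAP $S$ avoiding $a$. One end of $S$ is $b$, as otherwise $S$ is a rainbow $F$-AAP. The other end is $v$, as otherwise $S\cup\{va,ab\}$ is a rainbow $F$-AAP. Hence $S\cup\{va,ab\}$ is a rainbow blossom.

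Now let $C$ be any rainbow blossom, of length $2q+1$. Discard the $q+1$ colors it uses, and contract it to a vertex $w$. The remaining colors are $(F\setminus C)$-augmenting in the contracted graph: follow an $F$-AAP from an end other than the base of $C$, stopping if it meets $C$. They have no rainbow $(F\setminus C)$-AAP. Indeed, such a path is a rainbow $F$-AAP if it avoids $w$. If it ends at $w$, it lifts to a path ending on $C$, and continuing around $C$ to the base in the alternating direction gives a rainbow $F$-AAP. By induction,
\[
|\A|-(q+1)\le 2(k-q),\qquad\text{that is,}\qquad |\A|\le 2k+1-q.
\]
It follows that $q=1$ and $|\A|=2k$, which proves both parts.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Suppose that $3n-3$ matchings of size $n$ are given, and that the largest size $k$ of a rainbow matching is less than $n$. From now on, a rainbow set comes with a fixed assignment of colors, and the colors it does not use are called \emph{free}.

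Let $R$ be any rainbow matching of size $k$. Its $3n-3-k\ge 2k$ free colors are $R$-augmenting. They have no rainbow $R$-AAP $S$, since $R\triangle S$ would be a larger rainbow matching. By Lemma~\ref{lem:blossom} there are exactly $2k$ of them. So $k=n-1\ge2$, there are $3k$ colors in all, and the following holds for every such $R$:
\begin{equation}\tag{$*$}\label{star}
\parbox{0.84\textwidth}{The colors free for $R$ have no rainbow $R$-AAP and no rainbow $R$-blossom of length greater than $3$.}
\end{equation}

A \emph{frame} is a pair $(H,F)$, where $H$ is a $j$-cactus on the whole vertex set, $F$ is a matching of size $k-j$ on isolated vertices of $H$, and $H\cup F$ is rainbow. A frame uses $3j+(k-j)$ colors, so it has exactly $2|F|$ free colors. A rainbow matching of size $k$ gives a frame with $j=0$. We shall move edges from $F$ into the cactus until only one is left.

\begin{claim}\label{cl:short}
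In a frame $(H,F)$, every $F$-AAP that is rainbow in the free colors consists of a single edge, and this edge belongs to $H$.
\end{claim}

\begin{proof}
Let $S$ be such a path, with ends $x$ and $y$. Its interior vertices are isolated in $H$. Choose roots in $H$ so that $x$ is a root, and so that $y$ is also a root if it lies in a different component. Let $N$ be the matching from Observation~\ref{obs:cactus}. Then $R=N\cup F$ is a rainbow matching of size $k$. The colors free for $R$ are the free colors of the frame and the colors assigned to $H\setminus N$.

If $y$ is a root, then $S$ is a rainbow $R$-AAP, contradicting \eqref{star}. So $y$ is at some distance $d\ge1$ from $x$ in $H$. The alternating path of Observation~\ref{obs:cactus} closes $S$ into a rainbow $R$-blossom of length $|S|+2d$, with base $x$. By \eqref{star}, $|S|=d=1$.
\end{proof}

\begin{claim}\label{cl:grow}
There is a frame $(H,F)$ with $|F|=1$.
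\end{claim}

\begin{proof}
Let $(H,F)$ be a frame with $|F|=k-j>1$. For each free color $M$, let $M'$ be the set of its edges that meet $\bigcup F$. By Claim~\ref{cl:short} the other edges of $M$ belong to $H$, so there are at most $j$ of them. Hence $|M'|\ge k+1-j>|F|$, and $M'$ is $F$-augmenting.

No edge of $M'$ is by itself an $F$-AAP. So by Claim~\ref{cl:short}, the $2|F|$ sets $M'$ have no rainbow $F$-AAP. By Lemma~\ref{lem:blossom} they have a rainbow triangle $vab$, with $ab\in F$ and $v\notin\bigcup F$. Adding this triangle to $H$ and removing $ab$ from $F$ gives a frame with a smaller matching, and we repeat.
\end{proof}

\begin{claim}\label{cl:last}
Let $P,Q$ be the two free colors of a frame $(H,\{ab\})$. Then there are vertices $u\ne v$ and matchings $P_0,Q_0\subseteq H$ of size $k-1$ such that
\[
P=P_0\cup\{au,bv\},\qquad Q=Q_0\cup\{av,bu\}.
\]
\end{claim}

\begin{proof}
The edges of $P$ that avoid $a$ and $b$ lie in $H$, by Claim~\ref{cl:short}, so there are at most $k-1$ of them. Since $|P|=k+1$, there are exactly $k-1$, and $P$ has two further edges $au$ and $bv$. Likewise $Q$ consists of $k-1$ edges of $H$ and two edges $au'$ and $bv'$. By Claim~\ref{cl:short}, neither $u'abv$ nor $uabv'$ is a path. Thus $u'=v$ and $v'=u$.
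\end{proof}

To finish, take a frame $(H,\{ab\})$ and use the notation of Claim~\ref{cl:last}. Since $k\ge2$, there is an edge $f\in P_0$. Let $X$ be the color assigned to $f$ in the frame. Recoloring $f$ by $P$ gives a frame whose free colors are $X$ and $Q$. Claim~\ref{cl:last}, applied to this frame, shows that $X$ too contains $au$ and $bv$.

Now consider the matching $Q_0\cup\{au,bv\}$, of size $n$. Color $au$ by $P$ and $bv$ by $X$. If $f\in Q_0$, color it by $Q$. Let all other edges of $Q_0$ keep their colors from the frame. These colors are all different, so the matching is rainbow. This contradiction proves Theorem~\ref{thm:main}. \qed

\section{The cooperative version}\label{sec:coop}

In the cooperative setting the colors are arbitrary, possibly empty, sets of edges, and only their unions are required to contain large matchings. Theorem~\ref{thm:main} is the case $t=0$ of the following result.

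\begin{theorem}[\cite{abkk}]\label{thm:coop}
Let $n\ge3$ and $t\ge0$. Suppose that $3n-3+t$ sets of edges are given, and that the union of any $t+1$ of them contains a matching of size $n$. Then they have a rainbow matching of size $n$.
\end{theorem}

\begin{lemma}\label{lem:coop}
Let $F$ be a matching of size $k$, and let $\A$ be a family with no rainbow $F$-AAP, in which the union of any $t+1$ members is $F$-augmenting. Then $|\A|\le 2k+t$. If equality holds and $k>0$, then there is a rainbow $F$-blossom, and every rainbow $F$-blossom is a triangle.
\end{lemma}

\begin{proof}
If $k=0$, then all members of $\A$ are empty, so $|\A|\le t$. Suppose that $k>0$ and $|\A|\ge 2k+t$. Then $\bigcup\A$ is $F$-augmenting, so some $A\in\A$ contains the first edge $va$ of an $F$-AAP. From here we repeat the proof of Lemma~\ref{lem:blossom}. Deletion and contraction commute with unions, so both preserve the hypothesis on unions. After the deletion there are more than $2(k-1)+t$ colors, which yields a rainbow blossom. Contracting a rainbow blossom of length $2q+1$ gives $|\A|-(q+1)\le 2(k-q)+t$. Hence $q=1$ and $|\A|=2k+t$.
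\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coop}]
Suppose that the largest size $k$ of a rainbow matching is less than $n$. With Lemma~\ref{lem:coop} in place of Lemma~\ref{lem:blossom}, we get $k=n-1$ and \eqref{star} as before. A frame now has $2|F|+t$ free colors. Claim~\ref{cl:short} uses only \eqref{star}, so it still holds. In the proof of Claim~\ref{cl:grow}, the union of any $t+1$ free colors contains a matching of size $k+1$, of which more than $|F|$ edges meet $\bigcup F$. So the union of any $t+1$ of the sets $M'$ is $F$-augmenting, and Lemma~\ref{lem:coop} supplies the triangle.

Thus there is a frame $(H,\{ab\})$, with $t+2$ free colors. Call an edge \emph{outgoing} if exactly one of its ends is in $\{a,b\}$. As in Claim~\ref{cl:last}, a matching of size $k+1$ in the union of the free colors consists of $k-1$ edges of $H$ and two outgoing edges.

\begin{claim}\label{cl:coop}
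In any frame $(H,\{ab\})$ there are two free colors $P,Q$ whose sets of outgoing edges are $\{au,bv\}$ and $\{av,bu\}$ respectively, for some $u\neq v$. The other free colors are contained in $H\cup\{ab\}$.
\end{claim}

\begin{proof}
The union of any $t+1$ free colors contains two disjoint outgoing edges $au,bv$. By Claim~\ref{cl:short} they cannot receive different free colors, so both lie in one free color $P$. By the same claim, the only outgoing edges possible in a free color other than $P$ are $av$ and $bu$. Applying the first observation to the $t+1$ free colors other than $P$, we find a color $Q$ containing both $av$ and $bu$. Symmetrically, the only outgoing edges possible in a free color other than $Q$ are $au$ and $bv$. So the remaining free colors have no outgoing edges, and by Claim~\ref{cl:short} they lie in $H\cup\{ab\}$.
\end{proof}

Let $Z_1,\ldots,Z_t$ be the free colors other than $P$ and $Q$. Suppose that some $Z_i$ contains an edge of $H$, and let $Y$ be the color assigned to that edge. Recoloring it by $Z_i$ frees $Y$ and keeps $P$ and $Q$ free, so $Y\subseteq H\cup\{ab\}$ by Claim~\ref{cl:coop}. Then the $t+1$ colors $Y,Z_1,\ldots,Z_t$ all lie in $H\cup\{ab\}$, which has no matching of size $k+1$, a contradiction. Hence $Z_i\subseteq\{ab\}$ for all $i$.

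A matching of size $k+1$ in $P\cup Z_1\cup\cdots\cup Z_t$ therefore lies in $P$, and has the form $P_0\cup\{au,bv\}$ with $P_0\subseteq H$. Likewise $Q$ contains a matching $Q_0\cup\{av,bu\}$ of size $k+1$, with $Q_0\subseteq H$. Take $f\in P_0$, let $X$ be its color in the frame, and recolor it by $P$. The free colors become $X,Q,Z_1,\ldots,Z_t$, so $au,bv\in X$ by Claim~\ref{cl:coop}. The coloring at the end of Section~\ref{sec:proof} now shows that $Q_0\cup\{au,bv\}$ is a rainbow matching of size $n$, a contradiction.
\end{proof}

Both proofs need $n\ge3$ in order to choose the edge $f$. As noted in \cite{abkk}, this assumption cannot be removed.

\begin{example}
The three perfect matchings of $K_4$, together with $t$ empty sets, satisfy the condition of Theorem~\ref{thm:coop} for $n=2$, but have no rainbow matching of size $2$. This is the situation of Claim~\ref{cl:coop} with an edgeless cactus.
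\end{example}

\begin{thebibliography}{ABCHS19}

\bibitem[AB09]{ab}
R.~Aharoni and E.~Berger.
\newblock Rainbow matchings in $r$-partite $r$-graphs.
\newblock {\em Electron. J. Combin.}, 16(1):R119, 2009.

\bibitem[ABCHS19]{abchs}
R.~Aharoni, E.~Berger, M.~Chudnovsky, D.~Howard, and P.~Seymour.
\newblock Large rainbow matchings in general graphs.
\newblock {\em European J. Combin.}, 79:222--227, 2019.

\bibitem[ABHJ20]{abhj}
R.~Aharoni, J.~Briggs, R.~Holzman, and Z.~Jiang.
\newblock Rainbow odd cycles.
\newblock arXiv:2007.09719, 2020.

\bibitem[ABKK21]{abkk}
R.~Aharoni, J.~Briggs, J.~Kim, and M.~Kim.
\newblock Badges and rainbow matchings.
\newblock {\em Discrete Math.}, 344(6):112363, 2021. arXiv:2004.07590.

\bibitem[BGS17]{bgs}
J.~Bar\'at, A.~Gy\'arf\'as, and G.~N. S\'ark\"ozy.
\newblock Rainbow matchings in bipartite multigraphs.
\newblock {\em Period. Math. Hungar.}, 74(1):108--111, 2017.

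\bibitem[Dri98]{drisko}
A.~A. Drisko.
\newblock Transversals in row-Latin rectangles.
\newblock {\em J. Combin. Theory Ser. A}, 84(2):181--195, 1998.

\bibitem[Edm65]{edmonds}
J.~Edmonds.
\newblock Paths, trees, and flowers.
\newblock {\em Canad. J. Math.}, 17:449--467, 1965.

\bibitem[HL20]{hl}
A.~F. Holmsen and S.~Lee.
\newblock Leray numbers of complexes of graphs with bounded matching number.
\newblock arXiv:2003.11270, 2020.

\bibitem[LP86]{lp}
L.~Lov\'asz and M.~D. Plummer.
\newblock {\em Matching Theory}.
\newblock North-Holland, Amsterdam, 1986.

\end{thebibliography}

\end{document}
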